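# Unit interval editing via feedback arc sets: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao proved that unit interval editing, with separate budgets for vertex deletions, edge deletions and edge additions, can be solved in time $2^{O(k\log k)}(n+m)$, where $k$ is the total budget. We give a short proof. Once small obstructions are dealt with, a component containing a long hole can be oriented around a circle, and every solution must destroy all its directed cycles. A counting argument shows that the cheapest way to do so is to cut the circle in one place, and such a cut already leaves a unit interval graph.

## 1. Introduction

An instance of *unit interval editing* is a graph $G$, with $n$ vertices and $m$ edges, together with budgets $k_1,k_2,k_3\ge 0$. A *solution* consists of a set $V_-$ of at most $k_1$ vertices, a set $E_-$ of at most $k_2$ edges of $G-V_-$, and a set $E_+$ of at most $k_3$ non-edges of $G-V_-$, such that $G-V_--E_-+E_+$ is a unit interval graph. Put $k=k_1+k_2+k_3$.

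**Theorem** (Cao [3, Theorem 1.4]). *In time $2^{O(k\log k)}(n+m)$ one can find a solution or report that none exists.*

### Previous work

Kaplan, Shamir and Tarjan [11] proved fixed-parameter tractability for edge additions alone. For vertex deletions alone, direct algorithms were given by van Bevern et al. [1] and by van 't Hof and Villanger [10]. The latter branch on small forbidden subgraphs and then exploit the circular structure that remains.

Cao extended this plan to prove the theorem, using the certifying recognition of proper Helly circular-arc graphs [4, 12]. See [5] for later applications and [7] for a survey. We know of no better bound for the general problem and no simpler proof than Cao's. His paper also gives $O(6^k(n+m))$ and $O(4^k(n+m))$ algorithms for pure vertex deletion and pure edge deletion. Those separate results are not treated here.

### What is new

Our contribution is the proof. Its main idea is to relax "the edited graph is a unit interval graph" to "no directed cycle survives", and to show that the relaxation loses nothing. We therefore never compare an interval model of the edited graph with a circular model of the input, which is the hardest part of [3].

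| Step in [3] (arXiv numbering) | Replacement |
|---|---|
| Maximum spanning unit interval subgraphs, analysed by modifying interval models (Lemma 4.2) | One counting argument (Lemma 1) |
| Edge additions are unnecessary (Lemma 5.1) | A shortest directed cycle has no chord (Lemma 3) |
| Linear-time shortest-hole algorithm (Lemmas 2.8 and 2.9) | Not needed: any hole will do |
| Characterization and certifying recognition of proper Helly circular-arc graphs (Theorems 2.2 and 2.5) | Three direct tests on the layers around a hole (Lemma 4) |

The only results we import are two classical facts about unit interval graphs, stated in Section 2.

Several ideas are borrowed. Branching on obstructions is standard [2], and the plan of branching and then cutting a circle comes from [3, 10]. That the deleted vertices can be taken consecutive (our Lemma 2) is an idea from [3, Lemma 5.2]. Round orientations are a standard tool [8], and the sorting rule in Lemma 4 is adapted from Corneil et al. [6].

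## 2. Preliminaries

Graphs are finite and simple, and need not be connected. We write $N(v)$ and $N[v]$ for open and closed neighbourhoods. A *hole* is an induced cycle of length at least four. An *obstruction* is a vertex set $X$ such that $G[X]$ is not a unit interval graph. It need not be minimal.

A linear order of the vertices is *straight* if, whenever $u<v<w$ and $uw$ is an edge, both $uv$ and $vw$ are edges.

**Fact A** (see [13]). A graph is a unit interval graph if and only if it has a straight order.

**Fact B** (Hell and Huang [9]). In time $O(n+m)$ one can either confirm that $G$ is a unit interval graph or find an obstruction that induces a claw, a net, a tent or a hole. The first three have at most six vertices.

Unit interval graphs are closed under induced subgraphs and disjoint unions. Straight orders have the following elementary properties.

* **(S1)** Each $N[v]$ is an interval of the order, and its first and last elements are nondecreasing in $v$. The earlier neighbours of $v$ form a clique, and so do the later ones.
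* **(S2)** Every induced path is monotone.
* **(S3)** Every cycle of length $t$ has at least $t-3$ chords.

Property (S1) is immediate from the definition. For (S2), the two path-neighbours of an inner vertex are nonadjacent, so they lie on opposite sides of it. For (S3) with $t\ge4$, the two cycle-neighbours of the earliest vertex of the cycle are joined by a chord. Shortcut along this chord and use induction.

## 3. Cutting a round digraph

Let $D$ be an orientation of a simple graph, with its vertices placed at distinct points of a circle. Intervals of the circle are read clockwise. An arc $u\to w$ *passes over* the points of the open interval $(u,w)$. We call $D$ *round* if

> whenever $u\to w$ passes over a vertex $v$, both $u\to v$ and $v\to w$ are arcs.

Deleting vertices preserves roundness.

A *gap* is a point of the circle that is not a vertex. A *segment* is a closed interval whose ends are gaps, possibly a single gap. For a segment $I$, let $V(I)$ be the set of vertices in $I$, and let $\delta(I)$ be the set of arcs that pass over all of $I$. To *cut at $I$* is to delete $V(I)$ and $\delta(I)$. Round digraphs have two simple properties.

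**(R1)** *Cutting at a segment leaves (an orientation of) a unit interval graph.*

Order the remaining vertices clockwise, starting from the segment. The arcs that remain are exactly the forward arcs of $D$ between these vertices. By roundness, the order is straight.

**(R2)** *For a gap $x$, no vertex is both a tail and a head of arcs in $\delta(x)$.*

Let $b$ be the first vertex after $x$. By roundness, every such tail $v$ satisfies $v\to b$, whereas every such head $v$ satisfies $v=b$ or $b\to v$.

The next lemma is the heart of the proof.

**Lemma 1.** *Let $D$ be round, and let $F$ be a set of arcs such that $D-F$ has no directed cycle. Then $|\delta(x)|\le|F|$ for some gap $x$.*

*Proof.* We use induction on the number of vertices, the empty digraph being trivial. Let $v$ be a source of $D-F$, and let $d$ be its in-degree in $D$. All $d$ arcs entering $v$ belong to $F$. By induction, there is a gap $x$ such that the set $\Delta$ of arcs of $D-v$ passing over $x$ satisfies
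$$|\Delta|\le |F|-d.$$
After moving $x$ slightly if necessary, it is also a gap of $D$.

If at most $d$ arcs of $\delta(x)$ are incident with $v$, we are done. Otherwise these arcs cannot all enter $v$, so by (R2) they all leave $v$. Let $W$ be the set of their heads, so $|W|>d$. Let $U$ be the set of vertices in $[v,x)$, and let $y$ be a gap immediately before $v$. We count the arcs of $\delta(y)$.

* By roundness, each has an in-neighbour of $v$ as its tail. So at most $d|U|$ of them have their head in $U$.
* Each of the others passes over all of $[v,x]$, so it belongs to $\Delta$ and has its tail outside $U$. By roundness, $\Delta$ contains an arc from every vertex of $U\setminus\{v\}$ to every vertex of $W$. So at most $|\Delta|-d(|U|-1)$ arcs of $\Delta$ have their tail outside $U$.

Adding the two bounds gives $|\delta(y)|\le|\Delta|+d\le|F|$. ∎

**Lemma 2.** *Let $D$ be round, let $S$ be a set of vertices, and let $F$ be a set of arcs of $D-S$. If $D-S-F$ has no directed cycle, then some segment $I$ has $|V(I)|\le|S|$ and $|\delta(I)|\le|F|$.*

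*Proof.* By Lemma 1 applied to $D-S$, there is a gap $x$ of $D$ such that at most $|F|$ arcs of $\delta(x)$ have both ends outside $S$. List the tails of $\delta(x)$ as $a_1,a_2,\dots$ counterclockwise from $x$, and the heads as $b_1,b_2,\dots$ clockwise from $x$. By roundness, neither list skips a vertex, and
$$(a_i\to b_j)\in\delta(x)\quad\Longrightarrow\quad(a_{i'}\to b_{j'})\in\delta(x)\ \text{ for all } i'\le i,\ j'\le j. \tag{1}$$

Suppose $S$ contains $s$ tails and $t$ heads. By (R2), $s+t\le|S|$. Take a segment $I$ around $x$ whose vertices are $a_s,\dots,a_1,b_1,\dots,b_t$.

Every arc of $\delta(I)$ has the form $a_{s+i}\to b_{t+j}$ with $i,j\ge1$. Map it to the pair consisting of the $i$th tail outside $S$ and the $j$th head outside $S$. These have indices at most $s+i$ and $t+j$, so by (1) the pair is an arc of $\delta(x)$. The map is injective, and hence $|\delta(I)|\le|F|$. ∎

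**Finding the best segments.** For $0\le p\le|V(D)|$, let $I_p$ be a segment that minimizes $|\delta(I)|$ subject to $|V(I)|=p$. It can be found in linear time as follows.

Number the vertices $v_0,v_1,\dots$ clockwise, with cyclic indices. There is one candidate for each $j$: the segment that starts just after $v_j$ and contains the next $p$ vertices. An arc $v_a\to v_{a+r}$, where $0<r<|V(D)|$, passes over exactly the candidates $j=a,\dots,a+r-p-1$ (none if $r\le p$). Record these cyclic ranges in a difference array. Prefix sums then give $|\delta(I)|$ for all candidates.

**Lemma 3.** *Suppose a component $K$ of $G$ has a round orientation $D$ in which every directed cycle has length greater than $k_3+3$. If the instance has a solution, then it has one whose operations involving vertices of $K$ are exactly those of cutting at $I_p$, for some $p\le k_1$.*

*Proof.* Let $(V_-,E_-,E_+)$ be a solution and $H$ the resulting graph. Let $S$ and $F$ be the parts of $V_-$ and $E_-$ in $K$.

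Suppose $D-S-F$ has a directed cycle, and let $Z$ be a shortest one. It has no chord in $D-S-F$, since a chord in either direction would close a shorter directed cycle. But $Z$ is a cycle of $H$, so by (S3) it has at least $|Z|-3>k_3$ chords in $H$. They must all belong to $E_+$, a contradiction.

Lemma 2 therefore gives a $p\le|S|$ with $|\delta(I_p)|\le|F|$. Discard all operations involving a vertex of $K$, and cut at $I_p$ instead. This respects all three budgets. The result is the disjoint union of an induced subgraph of $H$ and the cut component, so by (R1) it is a unit interval graph. ∎

## 4. From a hole to a round orientation

**Lemma 4.** *Given $G$ and a hole of length $\ell\ge8$, in time $O(n+m)$ one can find either*

* *an obstruction with at most $12$ vertices, or*
* *a round orientation of the component containing the hole, in which every directed cycle has length at least $\ell/2$.*

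*Proof.* Let the hole be $c_0c_1\dots c_{\ell-1}$, with indices modulo $\ell$. Define *layers* and *windows* by
$$L_i=N[c_i]\setminus N[c_{i-1}],\qquad P_i=\{c_{i-3},\dots,c_{i+3}\}.$$
Each window induces a path. The vertex $c_j$ belongs to $L_{j-1}$ and to no other layer.

**Claim.** *If $X\supseteq P_i$ is not an obstruction, then:*

*(a) the sets $L_{i-2}\cap X,\dots,L_{i+3}\cap X$ are disjoint cliques, and they appear one after another in some straight order of $G[X]$;*

*(b) every $v\in L_i\cap X$ satisfies $N[v]\cap X\subseteq L_{i-2}\cup\dots\cup L_{i+2}$.*

To prove the claim, take a straight order of $G[X]$. By (S2), after reversing it if necessary, $c_{i-3}<\dots<c_{i+3}$. Let $r_j$ be the last vertex of $N[c_j]\cap X$. By (S1),
$$L_j\cap X=(r_{j-1},r_j]\qquad\text{for } i-2\le j\le i+3.$$
This set consists of later neighbours of $c_j$, so it is a clique. This proves (a).

For (b), note that $c_{i-1}\in L_{i-2}$ and $c_{i+2}\in L_{i+1}$, so $r_{i-3}<c_{i-1}<v<c_{i+2}$. Since $v$ is not adjacent to $c_{i-1}$, (S1) gives $N[v]\cap X\subseteq(c_{i-1},r_{i+2}]\subseteq(r_{i-3},r_{i+2}]$. This proves the claim.

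We now run three tests. If one fails, we return an obstruction.

**Test 1: the layers are disjoint.** If $v\in L_i\cap L_j$ with $i\ne j$, then $P_i\cup\{v,c_j\}$ is an obstruction. Otherwise, as $c_j\in N[v]$, (b) would give $j-1\in\{i-2,\dots,i+2\}$, and then $v\in L_i\cap L_j$ would contradict (a).

**Test 2: every neighbour $z$ of every $v\in L_i$ lies in $L_{i-2}\cup\dots\cup L_{i+2}$.** If this fails for $v$ and $z$, then $P_i\cup\{v,z\}$ is an obstruction by (b).

If both tests succeed, the layers partition the component containing the hole. For $v\in L_i$, define its neighbours *ahead* and *behind*:
$$A(v)=N(v)\cap(L_{i+1}\cup L_{i+2}),\qquad B(v)=N(v)\cap(L_{i-1}\cup L_{i-2}).$$
Sort each layer by nondecreasing $|A(v)|-|B(v)|$, and place the sorted layers $L_0,\dots,L_{\ell-1}$ clockwise on a circle. Orient the edges inside each layer forward in the sorted order. Orient all other edges from $v$ to $A(v)$.

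Every arc advances by zero, one or two layers, and no layer contains a directed cycle. Hence every directed cycle has length at least $\ell/2$.

**Test 3: this orientation is round.** Suppose roundness fails for an arc $u\to w$ passing over $v\in L_i$. Then $u\in L_{i-2}\cup L_{i-1}\cup L_i$ and $w\in L_i\cup L_{i+1}\cup L_{i+2}$. The edges $uv$ and $vw$, if present, are oriented $u\to v$ and $v\to w$. So $v$ is not adjacent to both $u$ and $w$.

For $s$ sorted before $t$ in $L_i$, call a vertex of
$$(A(t)\setminus A(s))\ \cup\ (B(s)\setminus B(t))$$
a *witness* for $(s,t)$. If there is no witness, then $A(t)\subseteq A(s)$ and $B(s)\subseteq B(t)$, and the sorting rule forces equality in both inclusions.

Let $X$ consist of $P_i\cup\{u,v,w\}$ and one witness for each of the pairs $(u,v)$ and $(v,w)$ that lies in $L_i$ and has a witness. Then $|X|\le12$. We show that $X$ is an obstruction.

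Suppose not, and let $<$ be the straight order from (a). Each pair $(s,t)\in\{(u,v),(v,w)\}$ falls into one of three cases.

* If $s$ and $t$ are in different layers, then $s<t$ by (a).
* If they are in $L_i$ and have a witness $z\in X$, then again $s<t$. Otherwise the triple $t<s<z$ or the triple $z<t<s$ would violate straightness.
* If they are in $L_i$ and have no witness, then $N[s]\cap X=N[t]\cap X$, because $L_i\cap X$ is a clique.

So either $u<v<w$, or $v$ has the same closed neighbourhood in $G[X]$ as $u$ or $w$. Since $uw$ is an edge, both alternatives make $v$ adjacent to both $u$ and $w$, a contradiction.

If all three tests succeed, we return the orientation.

**Running time.** Computing the layers scans the adjacency list of each $c_i$ a constant number of times. Tests 1 and 2 take linear time, and so does sorting all layers together by radix sort.

In Test 3 it suffices to check each arc against the first and last vertices it passes over. If these checks succeed, every arc that passes over a vertex can be shortened by one vertex at either end, and repeated shortening gives roundness. The checks amount to $O(m)$ queries of the form "is this pair an arc?". We answer them together by radix sorting them with the list of arcs. ∎

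## 5. Proof of the theorem

The algorithm is recursive. Each branch performs some operations and subtracts them from the corresponding budgets. A call that branches succeeds if one of its branches does.

1. If a budget is negative, fail. Otherwise apply Fact B. If $G$ is a unit interval graph, succeed. If not, let $X$ be the obstruction found.
2. If $|X|>2k_3+12$, then $X$ induces a hole, and we apply Lemma 4 to it. If this returns an obstruction, replace $X$ by it. If it returns a round orientation of a component $K$, go to step 4.
3. Now $|X|\le2k_3+12$. Branch on every single operation inside $X$: deleting a vertex, deleting an edge, or adding an edge. Return the outcome.
4. For each $p=0,\dots,\min(k_1,|V(K)|)$, branch on cutting $K$ at $I_p$. Return the outcome.

**Running time.** Every branch performs at least one operation. In step 4 this holds because $K$ contains a hole before the cut and, by (R1), none after it. So the recursion has depth at most $k+1$.

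Each call has at most $(2k+12)^2$ branches, and every graph encountered has at most $n$ vertices and $m+k+1$ edges. A call spends $O(n+m+k)$ time on steps 1 and 2, and as much again to construct each branch. The total is
$$O\big((2k+12)^{2k+2}(n+m+k)\big)=2^{O(k\log k)}(n+m).$$

**Correctness.** Along a successful path of the recursion, the operations turn $G$ into a unit interval graph within the budgets. Their net effect is a solution, which we output.

Conversely, suppose a call branches and its instance has a solution. We show that some branch also has a solution.

* In step 3, $X$ is an obstruction, so the solution includes an operation inside $X$. Its remaining operations solve the corresponding branch.
* In step 4, every directed cycle has length at least $|X|/2>k_3+3$. By Lemma 3, some solution cuts $K$ at one of the segments $I_p$. Its remaining operations solve that branch.

By induction on the total budget, the algorithm succeeds whenever a solution exists. ∎
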